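\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bz}{\boldsymbol{z}}
\newcommand{\Bg}{\boldsymbol{g}}
\newcommand{\Bn}{\boldsymbol{n}}
\newcommand{\Bt}{\boldsymbol{\tau}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\BD}{\boldsymbol{D}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Leray problem with arbitrary flux]{The Leray problem with arbitrary flux for steady flows in two-dimensional channels with wall friction}
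\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier--Stokes system with Navier boundary conditions in a planar domain with finitely many straight outlets. Suppose that in each outlet the product of the friction coefficient and the width is at most $2/3$. We prove that for arbitrary fluxes there is a solution which converges exponentially to the Poiseuille flows. In fact, every solution whose Dirichlet integral grows less than cubically has this behavior, and in a straight channel the Poiseuille flow is the only such solution. For positive friction, the earlier results required an upper bound on the flux. The proof combines a maximum principle for the vorticity with a nonlinear multiplier built from the stream function.
\end{abstract}

\maketitle

\section{Introduction}

The steady motion of a viscous incompressible fluid in a channel $\Omega$ is governed by the Navier--Stokes system
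\begin{equation}\label{NS}
-\Delta \Bu+\Bu\cdot\nabla\Bu+\nabla p=0,\qquad \dv\Bu=0\qquad\text{in }\Omega .
\end{equation}
When the walls are impermeable, the same flux $\Phi$ passes through all cross sections of an outlet. For a channel with straight outlets, the Leray problem asks for a solution with prescribed flux which approaches the corresponding Poiseuille flow in each outlet.

Under the no-slip condition, this problem was solved for small flux by Amick \cite{A} and by Ladyzhenskaya and Solonnikov \cite{LS}; see also \cite[Chapter XIII]{Ga}. Solutions with any flux and bounded local energy were constructed in \cite{LS}, but their limits at infinity have not been identified. What is missing is a global uniqueness theorem for Poiseuille flows with large flux. Local and conditional uniqueness results in a strip can be found in \cite{GGKRS,SWX3}. Very recently, Sha, Wang and Xie \cite{SWX4} showed that a bounded axisymmetric solution in a straight circular pipe is the Hagen--Poiseuille flow, provided that its axial velocity is nonnegative.

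Here we consider the Navier boundary conditions
\begin{equation}\label{BC}
\Bu\cdot\Bn=0,\qquad (\Bn\cdot\BD(\Bu)+\alpha\Bu)\cdot\Bt=0\qquad\text{on }\partial\Omega,
\end{equation}
where $\BD(\Bu)$ is the symmetric part of $\nabla\Bu$, $\Bn$ is the outer unit normal, $\Bt$ is a unit tangent, and $\alpha\ge0$ is the friction coefficient.

If $\alpha=0$, the limiting flows are constant. In this case Mucha \cite{Mu1,Mu2} solved the planar Leray problem for all fluxes when one wall is straight. Sha, Wang and Xie \cite{SWX1} removed this geometric restriction. They obtained an exponentially convergent solution for every flux, and its uniqueness for small flux.

If $\alpha>0$, the limiting profile is a parabola. Its shear produces a term of size $\alpha|\Phi|/(1+\alpha)$, without a sign, in the energy estimate. Li, Pan and Yang \cite{LPY2} solved the Leray problem in a distorted strip under the condition
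\begin{equation}\label{old}
\frac{\alpha|\Phi|}{1+\alpha}\le C_0 .
\end{equation}
Solutions with arbitrary flux were constructed in \cite{SWX2}, where convergence to the shear flows was proved for small flux. Pointwise bounds for these solutions were given in \cite{LH}. For three-dimensional pipes, again with restrictions on the flux, we refer to \cite{LLZ,LPY3,LW}. As far as we know, there has been no value $\alpha>0$ for which the Leray problem was known to be solvable for all fluxes. We prove that it is solvable for an explicit interval of values of $\alpha$.

Let $\Omega\subset\R^2$ be a connected open set with smooth boundary. Assume that it contains $J\ge2$ half-strips $O_1,\dots,O_J$ with disjoint closures, and that $\Omega\setminus\bigcup_jO_j$ is bounded. In positively oriented Cartesian coordinates depending on $j$,
\[
O_j=\{(x,y):\ x>0,\ |y|<h_j\},
\]
and the walls $\{x>0,\ y=\pm h_j\}$ belong to $\partial\Omega$. The domain may contain obstacles. Let $\alpha\ge0$ be a smooth function on $\partial\Omega$ which equals a constant $\alpha_j$ on the walls of $O_j$, and put
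\[
\kappa_j=2h_j\alpha_j .
\]
With $\Be_j$ denoting the direction of the $x$-axis of $O_j$, we prescribe the fluxes
\begin{equation}\label{flux}
\int_{-h_j}^{h_j}\Bu\cdot\Be_j\,dy=\Phi_j\quad\text{in }O_j,\qquad\text{where }\sum_{j=1}^J\Phi_j=0,
\end{equation}
and write $|\Phi|=\max_j|\Phi_j|$. The Poiseuille flow in $O_j$ is
\begin{equation}\label{Pois}
\BU_j=\frac{\Phi_j}{2h_j}\,U_{\kappa_j}\Big(\frac y{h_j}\Big)\Be_j,\qquad
U_\kappa(s)=\frac3{3+\kappa}\Big(1+\frac\kappa2(1-s^2)\Big).
\end{equation}

\begin{definition}
For $t\ge1$, let $\Omega_t$ be the domain obtained from $\Omega$ by removing the sets $O_j\cap\{x\ge t\}$. Let $\mcH$ be the space of divergence free fields which belong to $H^1(\Omega_t)$ for all $t$ and are tangent to $\partial\Omega$. Let $\mcH_0$ be the subspace of fields with zero flux in every outlet, and set
\[
\mcS=\Big\{\Bu\in\mcH:\ \liminf_{t\to\infty}t^{-3}\|\nabla\Bu\|_{L^2(\Omega_t)}^2=0\Big\}.
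\]
\end{definition}

\begin{definition}
A field $\Bu\in\mcH$ satisfying \eqref{flux} is a weak solution of \eqref{NS}, \eqref{BC}, \eqref{flux} if
\begin{equation}\label{weak}
\int_\Omega\big(2\BD(\Bu):\BD(\Bz)+(\Bu\cdot\nabla\Bu)\cdot\Bz\big)+2\int_{\partial\Omega}\alpha\,\Bu\cdot\Bz=0
\end{equation}
for all $\Bz\in\mcH$ with bounded support.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume that, for each $j$,
\begin{equation}\label{hyp}
\text{either}\quad \kappa_j\le\tfrac23\ \text{ (with $\Phi_j$ arbitrary)},\qquad\text{or}\quad|\Phi_j|\le4 .
\end{equation}
\begin{enumerate}
\item[(i)] The problem \eqref{NS}, \eqref{BC}, \eqref{flux} has a weak solution in $\mcS$.
\item[(ii)] Every weak solution $\Bu\in\mcS$ belongs to $C^\infty(\overline\Omega)$ and satisfies, for all $j$ and all $m\ge0$,
\begin{equation}\label{decay}
|\nabla^m(\Bu-\BU_j)(x,y)|\le C_m\exp\Big(-\frac{c_0\,x}{(1+|\Phi_j|)h_j}\Big)\qquad\text{in }O_j .
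\end{equation}
Here $c_0>0$ is an absolute constant, and $C_m$ depends only on $m$, $\Omega$, $\alpha$ and the fluxes.
\item[(iii)] There is $\Phi_0=\Phi_0(\Omega,\alpha)>0$ such that the weak solution is unique in $\mcS$ if $|\Phi|<\Phi_0$.
\end{enumerate}
\end{theorem}

In a straight channel, uniqueness holds for all fluxes.

\begin{theorem}\label{liouville}
Let $\Omega=\R\times(-h,h)$, and let $\alpha$ be a constant with $0\le 2h\alpha\le\frac23$. For every flux, the Poiseuille flow is the only weak solution in $\mcS$.
\end{theorem}

\begin{remark}
The main theorem of \cite{SWX1} corresponds to $\alpha=0$, $J=2$, $h_1=h_2=1$, and a domain bounded by two graphs. For these channels, Theorem \ref{main} covers all fluxes and all $\alpha\in[0,\frac13]$, whereas \eqref{old} forces $\alpha\to0$ as $|\Phi|\to\infty$. Condition \eqref{hyp} involves neither the shape of the bounded part of $\Omega$ nor the friction there. Moreover, \eqref{decay} holds for every solution in $\mcS$, not only for the one we construct.
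\end{remark}

\begin{remark}
The new case is the first alternative in \eqref{hyp}. The second follows from the classical energy method and is included for completeness. We do not claim that $\frac23$ is optimal. The case of large flux with $\kappa_j>\frac23$, like the no-slip problem, is not settled here.
\end{remark}

\begin{remark}
The exponent in \eqref{decay} has the same order in the flux as for the linearized problem. Indeed, if $\alpha_j=0$ and $h_j=1$, then $e^{-\lambda x}\cos(\pi y/2)$ is the stream function of a linearized solution when $\lambda^2+\Phi_j\lambda/2=\pi^2/4$. The positive root behaves like $\pi^2/(2\Phi_j)$ as $\Phi_j\to+\infty$.
\end{remark}

The proof of \eqref{decay} rests on two facts, neither of which depends on the size of the flux. Let $\psi$ be the stream function in an outlet, normalized to equal $\pm1$ on the walls $y=\pm1$, and let $\Psi(y)$ be that of the Poiseuille flow. First, the maximum principle for the vorticity gives $|\psi|\le\frac54$ at infinity. This does not exclude back flow. However, the cubic polynomial $\Psi$ remains monotone beyond the walls, so that $\eta=\Psi^{-1}(\psi)$ is well defined. Second, when the vorticity equation is multiplied by $\eta-y$, the convection term becomes a divergence, while the viscous term is coercive.

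A multiplier of this type, namely a function of the stream function minus its value for the laminar flow, is used in \cite{SWX4} for no-slip pipe flows, where the absence of back flow is a hypothesis. In our setting the required bounds are proved, and the Navier condition creates a cubic boundary term of unfavorable sign which must be absorbed. The integration by parts behind \eqref{pointwise} is modeled on the entropy estimates for the thin film equation \cite{DGG}. The use of translations together with the strong maximum principle is familiar from \cite{KNSS}. The construction of solutions and the uniqueness for small flux follow the method of \cite{LS}, with a Hardy inequality for the normal velocity as in \cite{SWX1,SWX2}. We include these proofs because our domains are more general.

Section 2 contains elementary lemmas, and the flux carrier is constructed in Section 3. Existence and uniform local bounds are proved in Section 4. Section 5, the main part of the paper, establishes \eqref{decay}. The two uniqueness statements are proved in Section 6.

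\section{Preliminaries}

We write $\Bv^\perp=(v_2,-v_1)$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\omega(\Bv)=\partial_2v_1-\partial_1v_2$. Then $\omega(\nabla^\perp\psi)=\Delta\psi$ and
\begin{equation}\label{rot}
\Bu\cdot\nabla\Bu=\tfrac12\nabla|\Bu|^2+\omega(\Bu)\Bu^\perp .
\end{equation}
The domain $\Omega_1$ and the rectangles $O_j\cap\{k<x<k+1\}$, $k=1,2,\dots$, are called \emph{cells}. Unless stated otherwise, $C$ depends only on $\Omega$ and $\alpha$. We fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,\frac14]$ and $\theta=1$ on $[\frac34,\infty)$.

We begin with a Korn inequality.

\begin{lemma}\label{korn}
For every $\Bv\in\mcH_0$ and every cell $Q$, one has $\|\Bv\|_{H^1(Q)}\le C\|\BD(\Bv)\|_{L^2(Q)}$.
\end{lemma}

\begin{proof}
Up to translations there are finitely many cells. Each is a bounded connected Lipschitz domain containing a rectangle $Q\cap O_j$. By the second Korn inequality and the compactness of $H^1(Q)\subset L^2(Q)$, it is enough to show that a rigid motion $(a+cy,\,b-cx)$ vanishes if it is tangent to the walls of this rectangle and has zero flux through it. Tangency gives $b=c=0$, and the flux condition gives $a=0$.
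\end{proof}

The next lemma is a discrete form of the differential inequalities in \cite{LS}.

\begin{lemma}\label{discrete}
Let $a\ge0$, $B>0$, $\Theta(s)=B(s+s^{3/2})$ and $0\le Y_1\le Y_2\le\cdots$. Consider the inequality
\begin{equation}\label{rec}
Y_k\le ak+\Theta(Y_{k+1}-Y_k).
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{rec} holds for $1\le k<N$, and $Y_N\le\Lambda N+\Theta(\Lambda)$ for some $\Lambda\ge a$, then $Y_k\le\Lambda k+\Theta(\Lambda)$ for $1\le k\le N$.
\item[(b)] If \eqref{rec} holds for all $k$, and $\liminf_{k\to\infty} k^{-3}Y_k=0$, then $Y_k\le2ak+\Theta(2a)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the bound holds for $k+1$ and fails for $k$, then $Y_{k+1}-Y_k<\Lambda$. But then \eqref{rec} gives the bound for $k$.

(b) Suppose that the bound fails for $k_0$. By (a), it fails for all $k\ge k_0$. For these $k$, \eqref{rec} yields $0<Y_{k_0}\le Y_k\le2\Theta(Y_{k+1}-Y_k)$. Hence the increments are bounded below by a positive number, and therefore $Y_{k+1}-Y_k\ge cY_k^{2/3}$ with $c>0$ independent of $k$. Since $Y_k\ge Y_{k_0}$, this implies $Y_{k+1}^{1/3}\ge Y_k^{1/3}+c'$ for some $c'>0$, contrary to the growth assumption.
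\end{proof}

Exponential decay will be deduced from the following lemma.

\begin{lemma}\label{SV}
Let $X\in[-\infty,\infty)$ and $\rho\ge1$. Let $E\ge0$ be bounded and continuous on $(X,\infty)$, and assume that
\begin{equation}\label{cacc}
\int\zeta E\,dx\le\rho\int(|\zeta'|+|\zeta''|)E\,dx\qquad\text{for all }0\le\zeta\in C_c^\infty(X,\infty).
\end{equation}
Then, with absolute constants $C,c>0$,
\[
\int_t^\infty E\,dx\le C\rho\,e^{-c(t-s)/\rho}\sup E\qquad\text{for }X<s\le t .
\]
In particular, $E\equiv0$ if $X=-\infty$.
\end{lemma}

\begin{proof}
Let $\ell=\rho\sup(|\theta'|+|\theta''|)\ge1$. For $T>t+2\ell$, the choice $\zeta(x)=\theta(\frac{x-t}\ell)\theta(\frac{T-x}\ell)$ gives
\[
\int_{t+\ell}^{T-\ell}E\le\int_t^{t+\ell}E+\int_{T-\ell}^TE .
\]
Since $E$ is bounded, $I(t)=\int_t^\infty E$ is finite. Letting $T\to\infty$, we obtain $I(t+\ell)\le I(t)-I(t+\ell)$. Thus $I(t)\le2\ell\sup E$ and $I(t+\ell)\le\frac12I(t)$ for all $t>X$. The claim follows by iteration.
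\end{proof}

Finally, we record the regularity of weak solutions.

\begin{lemma}\label{reg}
Let $\Bu$ be a weak solution with $\|\Bu\|_{H^1(Q)}\le K$ for all cells $Q$. Then $\Bu\in C^\infty(\overline\Omega)$, it solves \eqref{NS}--\eqref{BC} classically with a smooth pressure, and $\sup_\Omega|\nabla^m\Bu|\le C(m,K,\Omega,\alpha)$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Take a smooth bounded simply connected domain $D\subset\Omega$ whose boundary meets $\partial\Omega$ in an arc around a given boundary point. In $D$, write $\Bu=\nabla^\perp\psi$, where $\psi\in H^2(D)$ vanishes on the arc, and let $\omega=\Delta\psi$. For test fields $\Bz$, integration by parts gives
\[
2\int_\Omega\BD(\Bu):\BD(\Bz)=\int_\Omega\omega(\Bu)\omega(\Bz)-2\int_{\partial\Omega}\chi\,\Bu\cdot\Bz,\qquad\chi=\Bt\cdot\partial_{\Bt}\Bn .
\]
Let $\xi$ be a cutoff function which equals $1$ near the given point and vanishes near $\overline{\partial D\cap\Omega}$. In \eqref{weak}, take $\Bz=\nabla^\perp(\xi f)$, where $f\in C^\infty(\overline D)$ vanishes on $\partial D$. In view of \eqref{rot}, the resulting identity says that $\xi\omega$ is the very weak solution of
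\[
\Delta(\xi\omega)=\xi\dv(\omega\Bu)+2\dv(\omega\nabla\xi)-\omega\Delta\xi\ \text{ in }D,\qquad
\xi\omega=2(\chi-\alpha)\xi\,\partial_{\Bn}\psi\ \text{ on }\partial D .
\]
Very weak solutions are unique, so the $L^q$ theory of the Dirichlet problem for the Laplacian applies. Since $\omega\Bu\in L^{3/2}$ and $\nabla\psi\in H^1$, we obtain $\omega\in W^{1,3/2}\subset L^6$, and hence $\psi\in W^{2,6}$, near the point. If $\psi\in W^{m+2,6}$ near the point, the same problem, with $\xi$ of smaller support, gives $\omega\in W^{m+1,6}$ and thus $\psi\in W^{m+3,6}$. Interior points are treated in the same way. The bounds are uniform because the outlets are translation invariant. The pressure and the boundary conditions are then recovered from \eqref{weak} as usual.
\end{proof}

\section{Flux carrier}

In this section we construct a solenoidal field with the prescribed fluxes. It need not approach the Poiseuille flows.

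For $j\ge2$, choose a simple smooth curve in $\Omega$ which comes from infinity along the axis of $O_1$ and goes to infinity along the axis of $O_j$. It divides the plane into two parts. Let $\mathbf 1_j$ be the indicator function of the part on its left. The function $b=\sum_{j\ge2}\Phi_j\mathbf 1_j$ is locally constant on $\partial\Omega$, and $|b|\le J|\Phi|$. For every $j$, including $j=1$, its value on the wall $y=h_j$ of $O_j$ minus its value on the wall $y=-h_j$ equals $\Phi_j$.

Let $d$ denote the distance to $\partial\Omega$. Fix $\varepsilon_0<\min\{1,h_1,\dots,h_J\}$ so small that normal coordinates are smooth and one-to-one on the collar $\overline\Omega\cap\{d\le\varepsilon_0\}$. Extend $b$ to the collar as a constant along each normal. For $0<\varepsilon\le\varepsilon_0$, let $\mu_\varepsilon$ be Hopf's smooth cutoff function (see \cite{A,Ga}), which satisfies
\[
\mu_\varepsilon=1\ \text{ near }0,\qquad\mu_\varepsilon(t)=0\ \text{ for }t\ge\varepsilon,\qquad|\mu_\varepsilon'(t)|\le\varepsilon/t .
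\]
Define $\Bg=\nabla^\perp(b\,\mu_\varepsilon(d))$ in the collar and $\Bg=0$ elsewhere.

\begin{lemma}\label{carrier}
The field $\Bg$ is smooth and divergence free, vanishes near $\partial\Omega$, and satisfies \eqref{flux}. Moreover, $\gamma:=\sup(|\Bg|+|\nabla\Bg|)\le C(\varepsilon)|\Phi|$, and
\[
\|\Bg^\perp\cdot\Bv\|_{L^2(Q)}\le C\varepsilon|\Phi|\,\|\nabla\Bv\|_{L^2(Q)}
\]
for every $\Bv\in\mcH$ and every cell $Q$.
\end{lemma}

\begin{proof}
Only the last estimate needs an argument. We have $|\Bg^\perp\cdot\Bv|\le J|\Phi|\varepsilon\,|\Bv\cdot\nabla d|/d$. The part of the collar lying in $Q$ is a union of normal segments. On each segment, $\nabla d$ is constant and $\Bv\cdot\nabla d$ vanishes at the boundary end point. The one-dimensional Hardy inequality on these segments gives the estimate.
\end{proof}

\section{Existence of the solutions}

Condition \eqref{hyp} is not used in this section. For a cell $Q$, set
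\[
\mcB_Q(\Bu,\Bz)=\int_Q\big(2\BD(\Bu):\BD(\Bz)+\omega(\Bu)\Bu^\perp\cdot\Bz\big)+2\int_{\partial Q\cap\partial\Omega}\alpha\,\Bu\cdot\Bz .
\]
By \eqref{rot}, equation \eqref{weak} reads $\sum_Q\mcB_Q(\Bu,\Bz)=0$.

Let $\Bv\in\mcH_0$. Since $(\Bg+\Bv)^\perp\cdot\Bv=\Bg^\perp\cdot\Bv$ and $\Bg=0$ on $\partial\Omega$, Lemmas \ref{korn} and \ref{carrier} give, with $C_*=C_*(\Omega)$,
\[
\mcB_Q(\Bg+\Bv,\Bv)\ge(2-C_*\varepsilon|\Phi|)\|\BD(\Bv)\|_{L^2(Q)}^2-C\gamma(1+\varepsilon|\Phi|)\|\BD(\Bv)\|_{L^2(Q)} .
\]
We now fix $\varepsilon=\min\{\varepsilon_0,(2C_*)^{-1}\}/\max\{1,|\Phi|\}$. Then
\begin{equation}\label{coer}
\mcB_Q(\Bg+\Bv,\Bv)\ge\|\BD(\Bv)\|_{L^2(Q)}^2-C\gamma^2,
\end{equation}
and $\gamma\le C|\Phi|$ if $|\Phi|\le1$.

For an integer $T\ge1$, let $V_T\subset\mcH_0$ consist of the fields in $\mcH$ which vanish outside $\Omega_T$. The approximate problem is to find $\Bv\in V_T$ such that
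\begin{equation}\label{approx}
\sum_Q\mcB_Q(\Bg+\Bv,\Bz)=0\qquad\text{for all }\Bz\in V_T .
\end{equation}

\begin{pro}\label{local}
Let $\Bu=\Bg+\Bv$, where either $\Bv\in V_T$ solves \eqref{approx}, or $\Bu\in\mcS$ is a weak solution. Then $\|\Bu\|_{H^1(Q)}\le K$ for all cells $Q$, where $K$ depends only on $\Omega$, $\alpha$ and the fluxes. If $|\Phi|\le1$, then $K\le C|\Phi|$.
\end{pro}

\begin{proof}
\emph{Step 1. Local energy inequality.} Consider either of the two families of sets
\begin{align}
W_k&=\Omega_k, && k\ge1,\label{fam1}\\
W_k&=O_j\cap\{|x-m|<k\}, && 1\le k\le m-1,\label{fam2}
\end{align}
where $m\ge2$ is an integer. Put $Y_k=\|\BD(\Bv)\|_{L^2(W_k)}^2$.

Since $\Bv\in\mcH_0$, in each outlet $O_i$ we have $\Bv=\nabla^\perp\varphi$, where $\varphi=\int_{-h_i}^y\Bv\cdot\Be_i\,dy'$ vanishes on both walls. Whenever $W_k$ and $W_{k+1}$ are defined, let
\begin{equation}\label{test}
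\Bz=\Bv\ \text{ in }W_k,\qquad\Bz=\nabla^\perp(\zeta\varphi)\ \text{ in }W_{k+1}\setminus W_k,\qquad\Bz=0\ \text{ elsewhere}.
\end{equation}
Here, on each cell of $W_{k+1}\setminus W_k$, the function $\zeta(x)$ is the translate or reflection of $\theta$ which equals $1$ near $W_k$ and $0$ near the other end. Then $\Bz\in\mcH$ has bounded support, and $\Bz\in V_T$ if $\Bv\in V_T$. Hence $\sum_Q\mcB_Q(\Bu,\Bz)=0$.

There are at most $J$ cells $Q$ in $W_{k+1}\setminus W_k$. On each of them, Lemma \ref{korn} gives $\|\Bz\|_{H^1(Q)}\le C\|\BD(\Bv)\|_{L^2(Q)}$. By the trace and Sobolev inequalities,
\begin{align*}
|\mcB_Q(\Bu,\Bz)|&\le C\big(\|\Bu\|_{H^1(Q)}+\|\Bu\|_{H^1(Q)}^2\big)\|\Bz\|_{H^1(Q)}\\
&\le C\big(\gamma^2+\gamma^4+\|\BD(\Bv)\|_{L^2(Q)}^2+\|\BD(\Bv)\|_{L^2(Q)}^3\big).
\end{align*}
On the cells of $W_k$, whose number is at most $Jk$, we use \eqref{coer}. Summation gives \eqref{rec} with $a=C(\gamma^2+\gamma^4)$ and $B=C$.

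\emph{Step 2. Uniform bound.} For the family \eqref{fam1}, we have $\liminf k^{-3}Y_k=0$ in both cases of the proposition. Lemma \ref{discrete}(b) gives
\[
\|\BD(\Bv)\|_{L^2(\Omega_k)}^2\le\Lambda_0k,\qquad\Lambda_0=2a+\Theta(2a).
\]
For the family \eqref{fam2} and $N=m-1$, we have $W_N\subset\Omega_{2N+1}$, so that $Y_N\le3\Lambda_0N$. Lemma \ref{discrete}(a) gives $Y_1\le3\Lambda_0+\Theta(3\Lambda_0)$. Since $j$ and $m$ are arbitrary,
\[
\|\BD(\Bv)\|_{L^2(Q)}^2\le3\Lambda_0+\Theta(3\Lambda_0)\qquad\text{for all cells }Q.
\]
The right-hand side is at most $C|\Phi|^2$ if $|\Phi|\le1$. An application of Lemma \ref{korn} completes the proof.
\end{proof}

\begin{pro}\label{exist}
There is a weak solution in $\mcS$. Every weak solution in $\mcS$ is smooth in $\overline\Omega$, and $\sup_\Omega|\nabla^m\Bu|$ is bounded in terms of $m$, $\Omega$, $\alpha$ and the fluxes.
\end{pro}

\begin{proof}
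By Lemma \ref{korn}, $V_T$ is a Hilbert space with norm $\|\BD(\Bv)\|_{L^2(\Omega_T)}$. By \eqref{coer}, $\sum_Q\mcB_Q(\Bg+\Bv,\Bv)>0$ on a large sphere of $V_T$. Brouwer's theorem therefore provides a bounded sequence of Galerkin approximations for \eqref{approx}. Since $V_T$ is compactly embedded in $L^4(\Omega_T)$, a subsequence converges weakly to a solution $\Bv^T$.

By Proposition \ref{local}, a subsequence of $\Bg+\Bv^T$ converges as $T\to\infty$, weakly in $H^1(\Omega_k)$ and strongly in $L^4(\Omega_k)$ for every $k$. The limit is a weak solution with $\|\Bu\|_{H^1(Q)}\le K$ for all cells, so it lies in $\mcS$. The second assertion follows from Proposition \ref{local} and Lemma \ref{reg}.
\end{proof}

\section{Far field behavior of the solutions}

Let $\Bu\in\mcS$ be a weak solution. We fix an outlet and drop the index $j$. Replacing $\Bu$ by $h\Bu(hx,hy)$, we may assume that $h=1$; this changes neither $\kappa$ nor the flux. In this section $C$ denotes an absolute constant. Put
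\[
R=\frac{\Phi_j}2,\qquad A=\frac3{3+\kappa},\qquad G=\kappa A,\qquad U=U_\kappa .
\]
Then $U(\pm1)=A$, $U'(s)=-Gs$, and
\[
\Psi(s):=\int_0^sU=s+\frac{\kappa}{6+2\kappa}\,s(1-s^2).
\]
We regard $U$ and $\Psi$ as polynomials on the whole real line.

If $R\ne0$, we can write $\Bu=R\nabla^\perp\psi$, where
\begin{equation}\label{vort}
\left\{\begin{aligned}
&\Delta\omega=R\,\nabla^\perp\psi\cdot\nabla\omega,\quad\omega=\Delta\psi&&\text{for }|y|<1,\\
&\psi=\pm1,\quad\omega=\mp\kappa\psi_y&&\text{for }y=\pm1 .
\end{aligned}\right.
\end{equation}
By Proposition \ref{exist}, there are constants $K_m$, depending only on $m$, $\Omega$, $\alpha$ and the fluxes, such that
\begin{equation}\label{Km}
|\nabla^m\psi|\le K_m\qquad\text{for all }m\ge0 .
\end{equation}

We first derive bounds which are independent of $R$ and of the $K_m$.

\begin{lemma}\label{maxp}
Let $0\le\kappa\le\frac23$. There is an absolute constant $K_*$ with the following properties.
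\begin{enumerate}
\item[(a)] If $\psi$ satisfies \eqref{vort}--\eqref{Km} in $\R\times[-1,1]$, then
\[
|\psi|\le\tfrac54,\qquad\psi_y(x,\pm1)\le3,\qquad|\nabla\psi|\le K_* .
\]
\item[(b)] There is $X>0$, depending only on $\kappa$, $R$ and $(K_m)$, such that every solution of \eqref{vort}--\eqref{Km} in $(0,\infty)\times[-1,1]$ satisfies, for $x>X$,
\begin{equation}\label{range}
|\psi|\le1.27,\qquad\psi_y(x,\pm1)\le3.02,\qquad|\nabla\psi|\le K_*+1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M=\sup|\omega|$. The function $\psi-y$ is bounded, vanishes on the walls, and has Laplacian $\omega$. The comparison principle for bounded functions in a strip gives
\begin{equation}\label{barrier}
|\psi-y|\le\frac M2(1-y^2),\qquad\text{and hence}\qquad|\psi_y(x,\pm1)-1|\le M .
\end{equation}
By the boundary condition, $|\omega|\le\kappa(1+M)$ on the walls.

Choose points $(x_n,y_n)$ with $|\omega(x_n,y_n)|\to M$. A subsequence of $\psi(\cdot+x_n,\cdot)$ converges locally in every $C^m$ to a solution of \eqref{vort}. Its vorticity $\tilde\omega$ satisfies $|\tilde\omega|\le M$, with equality at some point, and $|\tilde\omega|\le\kappa(1+M)$ on the walls. If the point is interior, then $\tilde\omega$ is constant by the strong maximum principle. In either case $M\le\kappa(1+M)$, that is,
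\[
M\le\frac\kappa{1-\kappa}\le2 .
\]
Now \eqref{barrier} gives $|\psi|\le|y|+1-y^2\le\frac54$ and $\psi_y(x,\pm1)\le3$. The gradient bound follows from the local $W^{2,4}$ estimate for $\psi-y$, because $|\psi-y|\le1$ and $|\Delta(\psi-y)|\le2$.

(b) Otherwise there are solutions $\psi_n$ which violate \eqref{range} at points $(x_n,y_n)$ with $x_n\to\infty$. A subsequence of $\psi_n(\cdot+x_n,\cdot)$ converges locally in every $C^m$ to a solution in the whole strip. This limit contradicts (a).
\end{proof}

The following proposition is the key estimate.

\begin{pro}\label{key}
Let $0\le\kappa\le\frac23$ and $X\in[-\infty,\infty)$. Assume that $\psi$ satisfies \eqref{vort}, \eqref{Km} and \eqref{range} for $x>X$. Then there is a smooth function $\eta$, with $|\eta|\le\frac75$ and with bounded derivatives, such that $\psi=\Psi(\eta)$. Moreover, with $\sigma=\eta-y$, the function
\begin{equation}\label{defE}
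E(x)=\int_{-1}^1|\nabla^2\sigma(x,y)|^2\,dy
\end{equation}
satisfies \eqref{cacc} with $\rho=C(1+|R|)$.
\end{pro}

\begin{proof}
\emph{Step 1. The change of unknown.} Since $\kappa\le\frac23$, we have $\frac9{11}\le A\le1$, $0\le G\le\frac23A$, and
\begin{equation}\label{Ulow}
U(s)\ge\frac{17}{25}A\quad\text{for }|s|\le\frac75,\qquad
\Psi\Big(\frac75\Big)\ge\frac75\Big(1-\frac1{11}\cdot\frac{24}{25}\Big)>1.27 .
\end{equation}
Thus the odd function $\Psi$ is increasing on $[-\frac75,\frac75]$, and $\eta=\Psi^{-1}(\psi)$ is well defined. It is smooth with bounded derivatives, and $|\nabla\eta|\le C$ by \eqref{range}. On the walls, $\eta=\pm1$, so that $\sigma=\sigma_x=\sigma_{xx}=0$ there. Put
\[
r_\pm(x)=\eta_y(x,\pm1)=\frac{\psi_y(x,\pm1)}A,\qquad\varphi=\psi-\Psi(y),\qquad w=\Delta\varphi=\omega+Gy .
\]
Then
\begin{equation}\label{omega}
\omega=U(\eta)\Delta\eta-G\eta|\nabla\eta|^2,
\end{equation}
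and on the walls
\begin{equation}\label{wall}
\sigma_y(x,\pm1)=r_\pm-1,\qquad w(x,\pm1)=\mp G(r_\pm-1).
\end{equation}

Let $Z=|\sigma|+|\nabla\sigma|+|\nabla^2\sigma|$. We have $\varphi=\Psi(y+\sigma)-\Psi(y)$ and
\[
\eta|\nabla\eta|^2-y=\sigma|\nabla\eta|^2+y(2\sigma_y+|\nabla\sigma|^2).
\]
Since $|\eta|+|\nabla\eta|\le C$, it follows that
\begin{equation}\label{small}
|\varphi|\le C|\sigma|,\quad|\varphi-U(y)\sigma|\le C\sigma^2,\quad
|\nabla\varphi|+\big|\eta|\nabla\eta|^2-y\big|+|w|\le CZ .
\end{equation}
The functions $\sigma$ and $\sigma_x$ vanish on the walls, and $\sigma_y$ has zero mean on each cross section. The Poincar\'e inequality therefore gives
\begin{equation}\label{poinc}
\int_{-1}^1Z^2\,dy\le CE(x).
\end{equation}
We multiply the first equation in \eqref{vort} by $\zeta(x)\sigma$, where $0\le\zeta\in C_c^\infty(X,\infty)$, and compute the two sides separately. Double integrals are taken over $(X,\infty)\times(-1,1)$.

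\emph{Step 2. The convection term.} Since $\nabla^\perp\psi\cdot\nabla\eta=0$, we have $\nabla^\perp\psi\cdot\nabla\sigma=\psi_x$. Moreover,
\[
\omega\psi_x=\tfrac12\partial_x(\psi_x^2-\psi_y^2)+\partial_y(\psi_x\psi_y),
\]
and $\psi_x=0$ on the walls. Integration by parts gives
\begin{align*}
\iint\zeta\sigma\,\nabla^\perp\psi\cdot\nabla\omega
&=-\iint\zeta\omega\psi_x-\iint\zeta'\omega\psi_y\sigma\\
&=\iint\zeta'\Big(\frac{\psi_x^2-\psi_y^2}2-\omega\psi_y\sigma\Big).
\end{align*}
Insert $\psi_y=U(y)+\varphi_y$ and $\omega=w-Gy$. The term $U(y)^2$ does not contribute, because $\int\zeta'\,dx=0$. Also $\int_{-1}^1U\varphi_y\,dy=G\int_{-1}^1y\varphi\,dy$. Hence
\begin{equation}\label{conv}
\iint\zeta\sigma\,\nabla^\perp\psi\cdot\nabla\omega=\iint\zeta'N_1,
\end{equation}
where
\[
N_1=\tfrac12(\varphi_x^2-\varphi_y^2)-Gy\big(\varphi-U(y)\sigma-\varphi_y\sigma\big)-w\psi_y\sigma .
\]
By \eqref{range} and \eqref{small}, $|N_1|\le CZ^2$.

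\emph{Step 3. The viscous term.} Since $\Delta\omega=\Delta w$, Green's formula and \eqref{wall} give
\begin{equation}\label{v1}
\begin{aligned}
\iint\zeta\sigma\Delta\omega={}&\iint\zeta\,\omega\Delta\eta+G\iint\zeta y\Delta\sigma
+G\int\zeta\sum_\pm(r_\pm-1)^2\,dx\\
&+\iint w(2\zeta'\sigma_x+\zeta''\sigma).
\end{aligned}
\end{equation}
The second term on the right is
\begin{equation}\label{v2}
G\iint\zeta y\Delta\sigma=-G\iint\zeta'y\sigma_x+G\int\zeta\sum_\pm(r_\pm-1)\,dx .
\end{equation}
To treat the first term, define
\[
q=\tfrac13(\Delta\eta)^2+\tfrac23|\nabla^2\eta|^2,\qquad
\BF=-G\eta|\nabla\eta|^2\nabla\eta+2U(\eta)\big(\Delta\eta\,\nabla\eta-\nabla^2\eta\,\nabla\eta\big).
\]
Since $U'(\eta)=-G\eta$, the terms containing $\nabla\eta\cdot\nabla^2\eta\,\nabla\eta$ cancel in $\dv\BF$, and
\[
\dv\BF=-G|\nabla\eta|^4-3G\eta|\nabla\eta|^2\Delta\eta+2U(\eta)\big((\Delta\eta)^2-|\nabla^2\eta|^2\big).
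\]
Together with \eqref{omega}, this yields the pointwise identity
\begin{equation}\label{pointwise}
\omega\Delta\eta=U(\eta)q+\frac G3|\nabla\eta|^4+\frac13\dv\BF .
\end{equation}
On the walls $\eta_x=\eta_{xx}=0$, so $\BF\cdot\Bn=-Gr_\pm^3$ at $y=\pm1$. Using $U(\eta)\eta_y=U(y)+\varphi_y$, we write the first component of $\BF$ as
\[
F_1=-Gy\sigma_x-2U(y)\sigma_{xy}+N_2,
\]
where
\[
N_2=-G(\eta|\nabla\eta|^2-y)\sigma_x+2U(\eta)\sigma_x\sigma_{yy}-2\varphi_y\sigma_{xy} .
\]
By \eqref{small}, $|N_2|\le CZ^2$. An integration by parts in $y$ shows that
\[
\int_{-1}^1F_1\,dy=\int_{-1}^1(N_2-3Gy\sigma_x)\,dy .
\]
Therefore
\begin{equation}\label{v3}
\frac13\iint\zeta\dv\BF=G\iint\zeta'y\sigma_x-\frac13\iint\zeta'N_2-\frac G3\int\zeta\sum_\pm r_\pm^3\,dx .
\end{equation}
The linear terms $\iint\zeta'y\sigma_x$ in \eqref{v2} and \eqref{v3} cancel. The wall terms combine according to
\[
(r-1)^2+(r-1)-\tfrac13r^3=-\tfrac13(r-1)^3-\tfrac13 .
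\]
Thus \eqref{v1}--\eqref{v3} give
\begin{equation}\label{visc}
\iint\zeta\sigma\Delta\omega=\int\zeta P\,dx+\iint\Big(\zeta'\big(2w\sigma_x-\tfrac13N_2\big)+\zeta''w\sigma\Big),
\end{equation}
where
\[
P(x)=\int_{-1}^1U(\eta)q\,dy+\frac G3\int_{-1}^1\big(|\nabla\eta|^4-1\big)\,dy-\frac G3\sum_\pm(r_\pm-1)^3 .
\]

\emph{Step 4. Coercivity.} The mean value of $\eta_y$ on a cross section is $1$. By Jensen's inequality, the second term of $P$ is nonnegative. Since $\nabla^2\eta=\nabla^2\sigma$,
\[
q=\big(\sigma_{xx}+\tfrac13\sigma_{yy}\big)^2+\tfrac43\sigma_{xy}^2+\tfrac89\sigma_{yy}^2\ge\tfrac89\sigma_{yy}^2 .
\]
As $\sigma$ vanishes on the walls, we have $\sigma_y(x,\pm1)=\frac12\int_{-1}^1(y\pm1)\sigma_{yy}\,dy$. Bessel's inequality for the orthogonal functions $1$ and $y$ then gives
\[
\sum_\pm(r_\pm-1)^2=\frac12\Big(\int_{-1}^1\sigma_{yy}\,dy\Big)^2+\frac12\Big(\int_{-1}^1y\sigma_{yy}\,dy\Big)^2
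\le\int_{-1}^1\sigma_{yy}^2\,dy\le\frac98\int_{-1}^1q\,dy .
\]
By \eqref{range}, $r_\pm-1\le\frac{11}9\cdot3.02-1<\frac{27}{10}$. Hence $(r_\pm-1)^3\le\frac{27}{10}(r_\pm-1)^2$, whatever the sign of $r_\pm-1$, and
\[
\frac G3\sum_\pm(r_\pm-1)^3\le\frac{2A}9\cdot\frac{27}{10}\cdot\frac98\int_{-1}^1q\,dy=\frac{27}{40}A\int_{-1}^1q\,dy .
\]
Using \eqref{Ulow}, $A\ge\frac9{11}$ and $q\ge\frac23|\nabla^2\sigma|^2$, we conclude that
\begin{equation}\label{Plow}
P\ge\Big(\frac{17}{25}-\frac{27}{40}\Big)A\int_{-1}^1q\,dy=\frac A{200}\int_{-1}^1q\,dy\ge\frac E{400}.
\end{equation}

\emph{Step 5. Conclusion.} By \eqref{vort}, \eqref{conv} and \eqref{visc},
\[
\int\zeta P\,dx=\iint\Big(\zeta'\big(RN_1+\tfrac13N_2-2w\sigma_x\big)-\zeta''w\sigma\Big).
\]
The integrand on the right is bounded by $C(1+|R|)(|\zeta'|+|\zeta''|)Z^2$. The proposition now follows from \eqref{poinc} and \eqref{Plow}.
\end{proof}

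For small flux, including $R=0$, the usual linear multiplier suffices.

\begin{lemma}\label{smallflux}
Let $\kappa\ge0$, $|R|\le2$ and $X\in[-\infty,\infty)$. Let $\Bu=(RU(y),0)+\nabla^\perp\sigma$ be a smooth solution of \eqref{NS}--\eqref{BC}, with $\alpha=\kappa/2$, in $(X,\infty)\times[-1,1]$. Assume that $\sigma$ vanishes on the walls and is bounded together with its derivatives. Then the function $E$ in \eqref{defE} satisfies \eqref{cacc} with $\rho=C(1+\sup_{x>X}|\sigma|)$.
\end{lemma}

\begin{proof}
The function $w=\Delta\sigma$ satisfies $\Delta w=\Bu\cdot\nabla w+RG\sigma_x$, and $w=\mp\kappa\sigma_y$ at $y=\pm1$. We multiply the equation by $\zeta\sigma$ and integrate by parts. The left-hand side gives
\[
\int\zeta\Big(E+\kappa\sum_\pm\sigma_y(x,\pm1)^2\Big)dx+\iint\big(2\zeta'\sigma_x\sigma_{xx}+\zeta''w\sigma\big).
\]
The right-hand side gives
\[
-RG\iint\zeta y\sigma_x\sigma_y+\iint\zeta'\Big(\frac{RU}2(\sigma_x^2-\sigma_y^2)-\frac{RG}2\sigma^2-w\sigma(RU+\sigma_y)\Big).
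\]
On a cross section, the $L^2$ norms satisfy $\|\sigma_x\|\le\frac2\pi\|\sigma_{xy}\|$, $\|\sigma_y\|\le\frac2\pi\|\sigma_{yy}\|$ and $2\sqrt2\,\|\sigma_{xy}\|\|\sigma_{yy}\|\le E$. Since $|R|G\le6$,
\[
\Big|RG\int_{-1}^1y\sigma_x\sigma_y\,dy\Big|\le\frac{6\sqrt2}{\pi^2}E\le\frac78E .
\]
The terms containing $\zeta'$ or $\zeta''$ are estimated by means of \eqref{poinc}.
\end{proof}

\begin{pro}\label{far}
Under \eqref{hyp}, every weak solution in $\mcS$ satisfies \eqref{decay}.
\end{pro}

\begin{proof}
In the rescaled outlet, write $\Bu-(RU,0)=\nabla^\perp f$, with $f=0$ on the walls. By Proposition \ref{exist}, $f$ and all its derivatives are bounded. Below, $C'$ and $C_m'$ may depend on $\Omega$, $\alpha$ and the fluxes. On $S_t=(t,t+1)\times(-1,1)$, the Sobolev and interpolation inequalities give
\begin{equation}\label{interp}
\|\nabla^mf\|_{L^\infty(S_t)}\le C(m)\|f\|_{H^{2m+4}(S_t)}^{1/2}\|f\|_{L^2(S_t)}^{1/2}\le C_m'\|f\|_{L^2(S_t)}^{1/2}.
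\end{equation}
It is therefore enough to prove that
\begin{equation}\label{L2}
\|f\|_{L^2(S_t)}^2\le C'e^{-ct/(1+|R|)}\qquad\text{for }t>0,
\end{equation}
with an absolute constant $c>0$.

If $|R|>2$, then $\kappa\le\frac23$ by \eqref{hyp}. Lemma \ref{maxp}(b) shows that Proposition \ref{key} applies for $x>X$, where $X$ depends only on $\Omega$, $\alpha$ and the fluxes. Since $f=R\varphi$, \eqref{small} and \eqref{poinc} give $\|f\|_{L^2(S_t)}^2\le CR^2\int_t^\infty E\,dx$ for $t>X$. Hence \eqref{L2} follows from Lemma \ref{SV}.

If $|R|\le2$, we apply Lemmas \ref{smallflux} and \ref{SV} with $\sigma=f$ and $X=0$. Together with \eqref{poinc} and \eqref{interp}, they show that $|f|\le1$ for $x>X'$, where $X'$ depends only on $\Omega$, $\alpha$ and the fluxes. We apply the two lemmas again with $X=X'$. Now $\rho$ is bounded by an absolute constant, and \eqref{L2} follows.
\end{proof}

\section{Uniqueness of solutions}

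We first consider small fluxes in a general domain.

\begin{pro}\label{unique}
There is $\Phi_0=\Phi_0(\Omega,\alpha)>0$ such that $\mcS$ contains only one weak solution if $|\Phi|<\Phi_0$.
\end{pro}

\begin{proof}
Let $|\Phi|\le1$, and let $\Bu,\tilde\Bu\in\mcS$ be weak solutions. By Proposition \ref{local}, their $H^1$ norms on every cell are at most $C|\Phi|$. Hence $\Bv=\Bu-\tilde\Bu\in\mcH_0$, and $Y_k=\|\BD(\Bv)\|_{L^2(\Omega_k)}^2$ grows at most linearly.

Define $\Bz$ by \eqref{test} with $W_k=\Omega_k$. We use the identity
\[
\omega(\Bu)\Bu^\perp-\omega(\tilde\Bu)\tilde\Bu^\perp=\omega(\Bv)\Bu^\perp+\omega(\tilde\Bu)\Bv^\perp
\]
and Lemma \ref{korn}. On the cells of $\Omega_k$ we obtain
\[
\mcB_Q(\Bu,\Bz)-\mcB_Q(\tilde\Bu,\Bz)\ge(2-C|\Phi|)\|\BD(\Bv)\|_{L^2(Q)}^2 ,
\]
and on the cells of $\Omega_{k+1}\setminus\Omega_k$ we obtain
\[
|\mcB_Q(\Bu,\Bz)-\mcB_Q(\tilde\Bu,\Bz)|\le C\|\BD(\Bv)\|_{L^2(Q)}^2 .
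\]
These differences sum to zero. For small $|\Phi|$ it follows that $Y_k\le C(Y_{k+1}-Y_k)$. Lemma \ref{discrete}(b) with $a=0$ gives $Y_k=0$ for all $k$, and so $\Bv=0$ by Lemma \ref{korn}.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{exist}, \ref{far} and \ref{unique}. It remains to treat the straight channel.

\begin{proof}[Proof of Theorem \ref{liouville}]
We may assume that $h=1$. The strip is an admissible domain with two outlets. By Proposition \ref{exist}, a weak solution in $\mcS$ is smooth and bounded, together with all its derivatives.

If the flux is not zero, Lemma \ref{maxp}(a) shows that \eqref{range} holds in the whole strip, so Proposition \ref{key} applies with $X=-\infty$. If the flux is zero, Lemma \ref{smallflux} applies with $X=-\infty$. In both cases $E\equiv0$ by Lemma \ref{SV}. Then $\sigma\equiv0$ by \eqref{poinc}, which means that the solution is the Poiseuille flow.
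\end{proof}

\end{document}
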